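\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Dh}{\widehat{D}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{pf}{\noindent{\bf Proof.}}{\ $\bullet$\medskip}

\title{The Borel--Weil Theorem for Schur Modules,\\ One Column at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Magyar's theorem on the Schur and Weyl
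modules of a northwest diagram $D$. The Weyl module is the space of
sections of a line bundle $\LL_D$ on the configuration variety $\FF_D$,
the higher cohomology of $\LL_D$ vanishes, and the character is a
Weyl-type sum over tabloids. Projective normality and rational
singularities come out of the same argument.

The main step is to show that Demazure's character formula survives
the addition of one column. An upper bound for the new character comes
from the projective line, and a lower bound from leading terms.
The two bounds are equal. The proof works in every characteristic,
and uses neither Frobenius splitting nor a standard monomial basis.
\end{abstract}

\section*{Introduction}

Young's symmetrization process attaches a representation $S_D$ of
$GL(N)$ to any finite set $D$ of squares in the plane. Its dual $W_D$
can be defined in all characteristics. Magyar~\cite{M1} introduced a
projective variety $\FF_D$ with a line bundle $\LL_D$, and extended
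Borel--Weil theory from Young diagrams to all northwest diagrams with at
most $N$ rows. He showed that $H^0(\FF_D,\LL_D)=W_D$, that the higher
cohomology vanishes, and that an explicit desingularization
$\FF_{\Dh}\to\FF_D$ preserves cohomology. His final result is the formula
$$
\ch S_D=\sum_t \frac{x^{\wt(t)}}{\prod_{i\ne j}(1-x_i^{-1}x_j)^{d_{ij}(t)}},
$$
a sum over the standard tabloids of $\Dh$.

The difficulty lies in the cohomological statements, for which there
have been two approaches. The one in~\cite{M1}, due in part to van der
Kallen, combines the Frobenius splittings of Ramanathan and Mathieu,
the Mehta--Srinivas normality criterion, and Polo's theorem on
excellent filtrations. Later treatments through Bott--Samelson
varieties (\cite{M2}, \cite{LT}, \cite{BK}) also rest on Frobenius
splitting. The other approach is standard monomial theory. Lakshmibai
and Magyar~\cite{LM} found bases for the spaces of sections, taking
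the vanishing theorems as input. Lakshmibai, Littelmann and
Magyar~\cite{LLM} then derived the vanishing theorems and Demazure's
formula from the construction of a basis, for any reductive group.
On this route one must define the standard monomials, prove them
independent, and count them by means of root operators.

Here we prove Magyar's results (Theorems~\ref{BW} and~\ref{formula})
by an induction which keeps track only of characters. Let $B$ be the
group of upper triangular matrices. We call a $B$-submodule $M$ of a
$GL(N)$-module {\em tight} if, for every permutation $w$, the span of
$BwM$ has character $\pi_w(\ch M)$, where $\pi_w$ is the Demazure
operator. We show that tensoring with $e_1\wedge\cdots\wedge e_k$
preserves tightness. The proof needs only $H^1(\PP^1,\OO)=0$,
a three-case computation with $\pi_i$, and the triangularity of $B$ on
$\bigwedge^kF^N$. Tightness is just what is needed to compute
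sections on a Bott--Samelson variety one $\PP^1$ at a time.

The closest earlier work is~\cite{LLM}, and the idea of matching a
lower bound from linear independence against a Demazure character
belongs to standard monomial theory. What we add is the choice of
inductive statement, which makes the basis and all of its combinatorics
unnecessary for $GL(N)$. Lemma~\ref{commute} is the minuscule case of
the Pieri--Chevalley formula of Fulton--Lascoux~\cite{FL} and
Pittie--Ram~\cite{PR}; see~\cite{LS} for its relation to filtrations.
Proposition~\ref{tight}(b) may be viewed as a numerical counterpart of
Polo's theorem~\cite{P}. We prove both directly. The resolution, its
tangent weights, and the use of reduced words are Magyar's
(\cite{M1}, \cite{M2}), and we include short proofs of these too.

We assume the Bruhat decomposition, the braid relations for Demazure
operators, the generalities on coherent cohomology in~\cite[Ch.~III]{H},
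and, as in~\cite{M1}, the fixed point formula. The side results
of~\cite{M1} (complementary diagrams, rank equations, splittings, good
filtrations, Betti numbers) are neither used nor reproved.
A reader who wants to see the main step first can go straight to
Section~\ref{core}.

\medskip\noindent
{\small {\bf Contents.}
{\bf 1} Modules and varieties \
{\bf 2} Resolution of singularities \
{\bf 3} Characters of $B$-modules \
{\bf 4} Cohomology of line bundles \
{\bf 5} The Weyl character formula \ References}

\section{Modules and varieties}

Let $F$ be an algebraically closed field, $V=F^N$ with basis
$e_1,\ldots,e_N$, and $G=GL(V)$. Let $B\supset H$ be the upper
triangular and the diagonal subgroups. A permutation $w\in\Sigma_N$ is
identified with the matrix $e_i\mapsto e_{w(i)}$. Modules are rational
and finite-dimensional, and $\spn{X}$ is the linear span of $X$.
The character of an $H$-module $M$ is
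$\ch M\in\mathbb{Z}[x_1^{\pm1},\ldots,x_N^{\pm1}]$, and inequalities
between characters are coefficientwise. We write $\PP(E)$ for the space
of lines in $E$, and $[k]=\{1,\ldots,k\}$ for $0\le k\le N$.
For $C\subset[N]$, put $e_C=\bigwedge_{i\in C}e_i$ and
$x^C=\prod_{i\in C}x_i$.

\subsection{Schur and Weyl modules}

A {\em diagram} with $\le N$ rows is a list $D=(C_1,\ldots,C_r)$ of
columns $C_j\subset[N]$, repetitions allowed. Its squares are the pairs
$(i,j)$ with $i\in C_j$. Set
$$
E_D=\bigotimes_j{\textstyle\bigwedge^{|C_j|}}V,\qquad
e_D=\bigotimes_j e_{C_j},\qquad M_D=\spn{Ge_D}\subset E_D .
$$
The elements of $E_D^*$ are the multilinear forms which have one vector
argument for each square and are alternating in each column.
Substituting a single vector $v_i$ in all the squares of row $i$ turns
such a form into a function on $V^N$. These functions make up the
{\em Weyl module} $W_D$. In characteristic zero, the {\em Schur module}
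$S_D$ is obtained from $V^{\otimes D}$ by symmetrizing the rows and then
antisymmetrizing the columns.

\begin{lem}\label{modules}
We have $W_D\cong M_D^*$, and in characteristic zero $S_D\cong M_D$.
\end{lem}

\begin{pf}
For $v\in V^N$, let $e_D(v)=\bigotimes_j\bigwedge_{i\in C_j}v_i$.
If the $v_i$ are the columns of $g\in G$, this is $ge_D$. As $G$ is
dense in $V^N$, the vectors $e_D(v)$ span $M_D$. A form $\xi\in E_D^*$
gives the function $v\mapsto\xi(e_D(v))$, so $W_D=E_D^*/M_D^\perp$.
In characteristic zero the row-symmetric tensors are spanned by the
$\bigotimes_{(i,j)\in D}v_i$, and antisymmetrizing these gives the $e_D(v)$.
\end{pf}

\subsection{Configuration varieties}

Embed $\Gr(D)=\prod_j\Gr(|C_j|,V)$ in $\PP(E_D)$ by the Pl\"ucker and
Segre maps. The {\em configuration variety} and its line bundle are
$$
\FF_D=\overline{G\cdot[e_D]}\subset\Gr(D),\qquad \LL_D=\OO(1)|_{\FF_D}.
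$$
Equivalently, as in~\cite{M1}, $\FF_D$ is the closure of the set of all
$[e_D(v)]$ with $e_D(v)\neq0$. Reordering the columns only permutes the
tensor factors of $E_D$, and we make this identification without comment.

\subsection{The fixed point formula}

We quote the theorem of Atiyah and Bott~\cite{AB}, proved in all
characteristics by Nielsen~\cite{N}, in its dual form.

\begin{thm}\label{AB}
Let $H$ act with finitely many fixed points on a smooth projective
variety $X$, and let $\MM$ be an equivariant vector bundle on $X$. Then
$$
\sum_q(-1)^q\ch\bigl(H^q(X,\MM^*)^*\bigr)
=\sum_{p\in X^H}\frac{\ch\MM_p}{\prod_\tau(1-\tau)},
$$
where $\tau$ runs over the weights of $T_pX$, written as monomials and
counted with multiplicity.
\end{thm}

\section{Resolution of singularities}

\subsection{Northwest diagrams}

A diagram is {\em northwest} if $a\in C_j$ and $b\in C_{j'}$ imply
$\min(a,b)\in C_{\min(j,j')}$. In other words,
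\begin{equation}\label{nw}
j\le j',\quad a\in C_j,\quad b\in C_{j'},\quad b<a
\quad\Longrightarrow\quad b\in C_j .
\end{equation}
The {\em blowup diagram} $\Dh$ consists of the columns of $D$ together
with the {\em phantom columns}, which are the intersections of columns
of $D$ not already present. In this section $D$ is northwest.

\begin{lem}\label{initial}
(a) $C_j$ is an initial segment of $C_j\cup C_{j+1}\cup\cdots\cup C_r$.\\
(b) If $j_1<\cdots<j_s$, then $C_{j_1}\cap\cdots\cap C_{j_s}$ is an
initial segment of $C_{j_s}$.
\end{lem}

\begin{pf}
Part (a) restates (\ref{nw}). By (\ref{nw}), each $C_{j_m}\cap C_{j_s}$
is an initial segment of $C_{j_s}$, which gives (b).
\end{pf}

\subsection{The incidence variety}

Let $\CC$ be the set consisting of $\emptyset$, $[N]$ and the columns
of $\Dh$. Define a closed subscheme of $\prod_{C\in\CC}\Gr(|C|,V)$ by
$$
\II=\{(V_C)_{C\in\CC}\mid V_C\subset V_{C'}\text{ whenever }C\subset C'\}.
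$$
Repeated, empty and full columns do not affect a configuration variety,
so we may regard $\FF_{\Dh}$ as a subvariety of $\II$.

\begin{lem}\label{smooth}
$\II$ is smooth and irreducible.
\end{lem}

\begin{pf}
For $C\in\CC$ other than $\emptyset$ and $[N]$, let $j(C)$ be the least
$j$ such that $C$ is an intersection of some of $C_1,\ldots,C_j$.
List $\CC$ by putting $\emptyset$ and $[N]$ first, and ordering the
other sets by $j(C)$ and then by size.

Let $C\ne\emptyset,[N]$, and let $C'$ precede $C$. By
Lemma~\ref{initial}(b), both $C$ and $C\cap C'$ are initial segments of
$C_{j(C)}$. Moreover $C\cap C'$ is empty or has $j(C\cap C')\le j(C)$,
so it equals or precedes $C$. Thus each initial part of our list is
closed under intersection, and among the predecessors of $C$ containing
$C$ there is a smallest one, $C^+$. The predecessors contained in $C$
are initial segments of $C$, so among them there is a largest one, $C^-$.

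Once the earlier subspaces have been chosen, the conditions on $V_C$
therefore reduce to $V_{C^-}\subset V_C\subset V_{C^+}$. This holds
equally for subbundles over any base, so the scheme $\II$ is an
iterated Grassmann bundle.
\end{pf}

\subsection{Fixed points and tangent spaces}

A {\em standard tabloid} $t$ for $\Dh$ assigns to each column $C$ a set
$t(C)\subset[N]$ of size $|C|$, in such a way that $C\subset C'$ implies
$t(C)\subset t(C')$. Its weight ignores the phantom columns:
$$
\wt_i(t)=\#\{j\in[r]\mid i\in t(C_j)\}.
$$
For $i\ne j$, let $\Gamma_{ij}(t)$ be the graph whose vertices are the
columns $C$ of $\Dh$ with $i\in t(C)$ and $j\notin t(C)$, two vertices
being joined when one contains the other. Let $d_{ij}(t)$ be its number
of connected components. Neither the set of tabloids nor the numbers
$d_{ij}(t)$ change if we use $\CC$ in place of $\Dh$.

\begin{lem}\label{tangent}
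The $H$-fixed points of $\II$ are the configurations
$V_C=\spn{e_i\mid i\in t(C)}$, for $t$ a standard tabloid. The tangent
space at $t$ has character $\sum_{i\ne j}d_{ij}(t)\,x_i^{-1}x_j$.
\end{lem}

\begin{pf}
The $H$-stable subspaces of $V$ are the coordinate subspaces, whence
the first claim. A tangent vector is a family of maps
$\phi_C\in\Hom(V_C,V/V_C)$ such that, for $C\subset C'$, the maps
$\phi_C$ and $\phi_{C'}$ agree in $\Hom(V_C,V/V_{C'})$. Only weights
$x_i^{-1}x_j$ with $i\neq j$ occur. A family of this weight is given by
one scalar $a_C$ for each vertex of $\Gamma_{ij}(t)$, where
$\phi_C(e_i)=a_Ce_j$. The weight occurs in $\Hom(V_C,V/V_{C'})$ exactly
when $C$ and $C'$ are both vertices, and then the condition is
$a_C=a_{C'}$.
\end{pf}

\begin{prop}\label{resolution}
We have $\FF_{\Dh}=\II$, and the map $\pr:\FF_{\Dh}\to\FF_D$ which
forgets the phantom columns is a resolution of singularities.
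\end{prop}

\begin{pf}
The point $[e_{\Dh}]$ is the tabloid $t(C)=C$. For this tabloid the
intersection of two vertices of $\Gamma_{ij}(t)$ is a vertex, so
$d_{ij}(t)\le1$. The matrix unit $e_i\mapsto e_j$ in the Lie algebra of
$G$ gives the tangent vector with all $a_C=1$. Hence the orbit map
$G\to\II$ has surjective differential, and by Lemma~\ref{smooth} the
orbit is dense. Finally, $\pr$ is an isomorphism between the open
orbits, since there the phantom subspaces are recovered as
intersections, of constant dimension, of the others.
\end{pf}

\section{Characters of $B$-modules}\label{core}

\subsection{Demazure operators}

Let $s_i=(i,i+1)$, and let $\ell$ be the length function on $\Sigma_N$.
Recall that
\begin{equation}\label{ascent}
\ell(s_iw)>\ell(w)\iff w^{-1}(i)<w^{-1}(i+1).
\end{equation}
Write $s_i*w$ for the longer of $w$ and $s_iw$, and define $w*s_i$
similarly. The {\em Demazure operators}~\cite{D}
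$$
\pi_if=\frac{x_if-x_{i+1}\,s_if}{x_i-x_{i+1}}
$$
are idempotent and satisfy the braid relations, so we may define
$\pi_w=\pi_{i_1}\cdots\pi_{i_l}$ for any reduced word
$w=s_{i_1}\cdots s_{i_l}$. The sets $P_w=\overline{BwB}\subset G$
multiply in the same way. That is, with $P_i=P_{s_i}$ the minimal
parabolic subgroup,
\begin{equation}\label{hecke}
\pi_i\pi_w=\pi_{s_i*w},\quad \pi_w\pi_i=\pi_{w*s_i},\quad
P_iP_w=P_{s_i*w},\quad P_wP_i=P_{w*s_i}.
\end{equation}
It is immediate from the definition that $\pi_ig$ is $s_i$-invariant,
that $\pi_i$ commutes with multiplication by $s_i$-invariants, and that
\begin{equation}\label{leibniz}
\pi_i(x_ig)=x_ig+x_{i+1}\pi_ig,\qquad \pi_i(x_{i+1})=0 .
\end{equation}

\begin{lem}\label{commute}
Given $k$ and $w$, there is a set $A$ of permutations $v\in P_w$, with
the sets $v[k]$ all distinct, such that for every $f$
$$
\pi_w(x^{[k]}f)=\sum_{v\in A}x^{v[k]}\,\pi_vf .
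$$
\end{lem}

\begin{pf}
For $w=\id$ take $A=\{\id\}$. To pass from $w$ to $s_i*w$, apply $\pi_i$
to each term $x^S\pi_vf$, where $S=v[k]$. By (\ref{ascent}),
(\ref{hecke}) and (\ref{leibniz}) there are three cases.

(i) If $s_iS=S$, we get $x^S\pi_{s_i*v}f$, and $(s_i*v)[k]=S$.

(ii) If $i\in S$ and $i+1\notin S$, then $s_i*v=s_iv$, and we get
$x^S\pi_vf+x^{s_iS}\pi_{s_iv}f$.

(iii) If $i\notin S$ and $i+1\in S$, then $\pi_vf=\pi_i\pi_vf$ is
$s_i$-invariant, and we get $0$.

\noindent
All the resulting permutations lie in $P_iP_w$. The sets remain
distinct, since the new sets $s_iS$ are of type (iii) and all the old
sets of that type have disappeared.
\end{pf}

\subsection{An upper bound}

Let $M$ be a $B$-submodule of a $G$-module $E$. On $P_i/B\cong\PP^1$,
let $\MM$ be the subbundle of $E\otimes\OO$ whose fiber at $pB$ is $pM$.

\begin{lem}\label{upper}
We have $H^1(\PP^1,\MM^*)=0$ and
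$$
\ch\spn{P_iM}\le\pi_i\ch M,
$$
with equality if and only if $E^*\to H^0(\PP^1,\MM^*)$ is onto.
\end{lem}

\begin{pf}
The bundle $\MM^*$ is a quotient of a trivial bundle on $\PP^1$, so its
$H^1$ vanishes. At the fixed points $B$ and $s_iB$, the fibers of $\MM$
are $M$ and $s_iM$, and the tangent weights are $x_{i+1}/x_i$ and
$x_i/x_{i+1}$. By Theorem~\ref{AB}, $H^0(\PP^1,\MM^*)^*$ has character
$\pi_i\ch M$. A form $\xi\in E^*$ gives the zero section exactly when it
kills every $pM$, so the image of $E^*$ in $H^0(\PP^1,\MM^*)$ is
$\spn{P_iM}^*$.
\end{pf}

\subsection{Tight modules}

We say that $M\subset E$ is {\em tight} if
$$
\ch\spn{P_wM}=\pi_w\ch M\qquad\text{for all }w\in\Sigma_N .
$$
Note that $\spn{P_wM}=\spn{BwM}$, because linear subspaces are closed.
The trivial module $M=E=F$ is tight.

\begin{prop}\label{tight}
If $M\subset E$ is tight, then so are:\\
(a) $\spn{P_iM}\subset E$, for every $i$;\\
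(b) $M'=e_{[k]}\otimes M\subset\bigwedge^kV\otimes E$, for every $k$.
\end{prop}

\begin{pf}
(a) By (\ref{hecke}), $\spn{P_wP_iM}$ has character
$\pi_{w*s_i}\ch M=\pi_w\ch\spn{P_iM}$.

(b) We first show that, for all $w$,
\begin{equation}\label{lower}
\ch\spn{P_wM'}\ge\pi_w\ch M'.
\end{equation}
List the $k$-subsets $S_1,S_2,\ldots$ of $[N]$ so that the sums of their
elements weakly increase. Then each $U_m=\spn{e_{S_1},\ldots,e_{S_m}}$
is $B$-stable. Filter $\spn{P_wM'}$ by its intersections with the
$U_m\otimes E$. The $m$-th quotient is a $B$-submodule of
$(U_m/U_{m-1})\otimes E$. As $U_m/U_{m-1}$ is a line, this quotient is
$(U_m/U_{m-1})\otimes Q_m$ for some $B$-submodule $Q_m\subset E$.

Take $A$ as in Lemma~\ref{commute}, and let $v\in A$, say with
$v[k]=S_m$. Then $\spn{P_wM'}$ contains $vM'=e_{S_m}\otimes vM$. So
$Q_m$ contains $vM$, and hence $\spn{BvM}$, whose character is
$\pi_v\ch M$. Different $v$ give different $m$, and therefore
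$$
\ch\spn{P_wM'}=\sum_mx^{S_m}\ch Q_m
\ \ge\ \sum_{v\in A}x^{v[k]}\,\pi_v\ch M
=\pi_w(x^{[k]}\ch M).
$$
This is (\ref{lower}).

Equality in (\ref{lower}) is clear for $w=\id$. If it holds for $w$,
then Lemma~\ref{upper}, applied to $\spn{P_wM'}$, gives
$$
\ch\spn{P_{s_i*w}M'}\le\pi_i\ch\spn{P_wM'}=\pi_{s_i*w}\ch M',
$$
so it holds for $s_i*w$. Hence it holds for all $w$.
\end{pf}

\section{Cohomology of line bundles}

\subsection{Towers}

We consider $B$-equivariant maps $f:Z\to\PP(E)$, with $E$ a $G$-module,
and two operations on them:
\begin{itemize}
\item[$({\rm T}_k)$] replace $f$ by the map
$Z\to\PP(\bigwedge^kV\otimes E)$, \ $z\mapsto e_{[k]}\otimes f(z)$;
\item[$({\rm P}_i)$] replace $f$ by the map
$P_i\times^BZ\to\PP(E)$, \ $[p,z]\mapsto pf(z)$.
\end{itemize}
A {\em tower} is a map obtained from the identity of the point $\PP(F)$
by finitely many such steps. Its source $Z$ is a Bott--Samelson variety
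$P_{i_1}\times^B\cdots\times^BP_{i_l}/B$, and so is smooth, irreducible
and projective. The line $f(z)$ is a tensor product with one factor for
each T-step. Omitting or repeating a T-step omits or repeats that
factor, and leaves $Z$ unchanged.

\begin{prop}\label{tower}
Let $f:Z\to\PP(E)$ be a tower and $L=f^*\OO(1)$. Then
$E^*\to H^0(Z,L)$ is onto, and $H^q(Z,L)=0$ for $q>0$.
\end{prop}

\begin{pf}
Let $M\subset E$ be the span of the lines $f(z)$, so that the image of
$E^*$ in $H^0(Z,L)$ is $M^*$. The two operations replace $M$ by
$e_{[k]}\otimes M$ and $\spn{P_iM}$. Thus $M$ is always tight, by
Proposition~\ref{tight}.

We use induction on the number of steps, the case of a point being
clear. A step $({\rm T}_k)$ changes neither the underlying line bundle
nor the space of sections given by linear forms. For a step
$({\rm P}_i)$, let $L'$ be the new line bundle on $Z'=P_i\times^BZ$, and
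consider the fiber bundle $\rho:Z'\to P_i/B$. By induction, the
restriction of $L'$ to the fiber over $pB$ has no higher cohomology, and
its sections form the quotient $(pM)^*$ of $E^*$. Hence
$R^q\rho_*L'=0$ for $q>0$, and $\rho_*L'$ is the quotient $\MM^*$ of
$E^*\otimes\OO$. So $H^q(Z',L')=H^q(\PP^1,\MM^*)$ for all $q$. Since $M$
is tight, Lemma~\ref{upper} gives both assertions.
\end{pf}

We pass from a tower to its image by a standard argument of
Kempf~\cite{K}.

\begin{prop}\label{image}
Let $Y\subset\PP(E)$ be the image of a tower $f$. Then $f_*\OO_Z=\OO_Y$
and $R^qf_*\OO_Z=0$ for $q>0$. Moreover, $Y$ is normal and projectively
normal.
\end{prop}

\begin{pf}
For $n\ge1$, repeating each T-step $n$ times gives the tower
$z\mapsto f(z)^{\otimes n}$. By Proposition~\ref{tower},
$H^q(Z,f^*\OO(n))=0$ for $q>0$, and the composite
$$
(E^{\otimes n})^*\longrightarrow H^0(Y,\OO(n))
\hookrightarrow H^0(Z,f^*\OO(n))
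$$
is onto. So both arrows are onto.

For large $n$, Serre's theorems show that all the sheaves
$(R^qf_*\OO_Z)(n)$ are globally generated and have no higher cohomology.
By the Leray spectral sequence, their spaces of sections are then the
groups $H^q(Z,f^*\OO(n))$. It follows that $R^qf_*\OO_Z=0$ for $q>0$, and
that the inclusion $\OO_Y\subset f_*\OO_Z$ is an equality. As $Z$ is
normal, so is $Y$. The surjectivity of the first arrow for all $n$ now
gives projective normality.
\end{pf}

\subsection{Monotone diagrams}

Call a diagram {\em monotone} if there is a reduced word
$s_{i_1}\cdots s_{i_l}$ such that every column has the form
$s_{i_1}\cdots s_{i_m}[k]$, for some $k$ and some $0\le m\le l$.

\begin{lem}\label{monotone}
If $D$ is northwest, then $\Dh$ is monotone.
\end{lem}

\begin{pf}
For $a\in[N]$, let $c(a)$ be the largest $j$ with $a\in C_j$, or $0$ if
there is none. For $0\le j\le r$, let $u_j(1),\ldots,u_j(N)$ list the
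elements $a\in[N]$ by decreasing value of $\min(c(a),j)$, with ties
listed in increasing order. Thus $u_0=\id$.

For $a<b$, the list $u_j$ has $b$ before $a$ exactly when
$c(a)<\min(c(b),j)$. This set of inversions grows with $j$, so
$\ell(u_j)=\ell(u_{j-1})+\ell(u_{j-1}^{-1}u_j)$. Hence $u_r$ has a reduced
word with every $u_j$ among its initial products.

For $j\geq 1$, the list $u_j$ begins with $C_j\cup\cdots\cup C_r$ in
increasing order. By Lemma~\ref{initial}(a), each initial segment of
$C_j$ is therefore of the form $u_j[k]$. By Lemma~\ref{initial}(b), this
accounts for all the columns of $\Dh$.
\end{pf}

\begin{lem}\label{cover}
If $D$ is monotone, then $\FF_D\subset\PP(E_D)$ is the image of a tower
with one T-step for each column.
\end{lem}

\begin{pf}
We first prove this for $Y_D=\overline{B\cdot[e_D]}$, by induction on
the number of columns plus the length of the word. If there are no
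columns, $Y_D$ is a point. If some column equals $[k]$, delete it and
use a step $({\rm T}_k)$.

Otherwise every column has $m\ge1$. Let $i=i_1$, and let $D'$ be the
diagram obtained by applying $s_i$ to each column. It is monotone for
the word $s_{i_2}\cdots s_{i_l}$. Each of its columns is $v[k]$ with
$\ell(s_iv)>\ell(v)$, and so by (\ref{ascent}) contains $i$ if it
contains $i+1$. Hence $e_{D'}$ is fixed by the root subgroup $U$ of
elementary matrices $e_{i+1}\mapsto e_{i+1}+ce_i$, $c\in F$. Since
$Bs_iB=Bs_iU$, we get
$$
Bs_iB\cdot[e_{D'}]=B\cdot[e_D].
$$
The left side is dense in the closed set $P_iY_{D'}$. Thus
$Y_D=P_iY_{D'}$, and we use a step $({\rm P}_i)$.

Finally, $G=P_{w_0}$ is a product of subgroups $P_i$, where $w_0$ is the
longest permutation. So further P-steps give a tower with image $GY_D$.
This image is closed, and hence equals $\FF_D$.
\end{pf}

\subsection{The Borel--Weil theorem}

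\begin{thm}[Magyar]\label{BW}
Let $D$ be a northwest diagram with $\le N$ rows, over an algebraically
closed field of any characteristic. Then:\\
(a) The restriction $H^0(\Gr(D),\OO(1))\to H^0(\FF_D,\LL_D)$ is onto,
and $H^0(\FF_D,\LL_D)\cong W_D$ as $G$-modules.\\
(b) $H^q(\FF_D,\LL_D)=0$ for $q>0$.\\
(c) $\FF_D$ is normal, and projectively normal with respect to $\LL_D$.\\
(d) The resolution $\pr:\FF_{\Dh}\to\FF_D$ satisfies
$\pr_*\OO_{\FF_{\Dh}}=\OO_{\FF_D}$ and $R^q\pr_*\OO_{\FF_{\Dh}}=0$ for
$q>0$. In particular, $\FF_D$ has rational singularities in
characteristic zero.
\end{thm}

\begin{pf}
By Lemmas~\ref{monotone} and~\ref{cover}, there is a tower $\hat f$
mapping some $Z$ onto $\FF_{\Dh}$. Omitting the T-steps of the phantom
columns, we see that $f=\pr\circ\hat f$ is also a tower, with image
$\FF_D$. Proposition~\ref{image} applied to $f$ gives (c). Applied to
both maps it gives (d), since
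$R^q\pr_*\OO_{\FF_{\Dh}}=R^qf_*\OO_Z$ by the Leray spectral sequence.

It also gives $H^q(\FF_D,\LL_D)=H^q(Z,f^*\LL_D)$ for all $q$. By
Proposition~\ref{tower}, we obtain (b) and the surjectivity of the
$G$-map $E_D^*\to H^0(\FF_D,\LL_D)$. This map factors through
$H^0(\Gr(D),\OO(1))$, and its kernel is $M_D^\perp$. So (a) follows from
Lemma~\ref{modules}.
\end{pf}

\section{The Weyl character formula}

\begin{thm}[Magyar]\label{formula}
Let $D$ be a northwest diagram with $\le N$ rows, and let $t$ run over
the standard tabloids for $\Dh$.\\
(a) Over any algebraically closed field,
$$
\ch W_D=\sum_t\frac{\prod_ix_i^{-\wt_i(t)}}
{\prod_{i\ne j}(1-x_ix_j^{-1})^{d_{ij}(t)}}\ .
$$
(b) In characteristic zero,
$$
\ch S_D=\sum_t\frac{\prod_ix_i^{\wt_i(t)}}
{\prod_{i\ne j}(1-x_i^{-1}x_j)^{d_{ij}(t)}}\ .
$$
\end{thm}

\begin{pf}
Apply Theorem~\ref{AB} to the smooth variety $\FF_{\Dh}=\II$ and the
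line bundle $\MM=\pr^*\LL_D^*$. By Theorem~\ref{BW}(a), (b) and (d), the
left side is $\ch W_D^*$. The fixed points and their tangent weights
are given by Lemma~\ref{tangent}. The fiber of $\MM$ at $t$ is spanned
by $\bigotimes_je_{t(C_j)}$, which has weight $\prod_ix_i^{\wt_i(t)}$.
Thus, in every characteristic, $\ch W_D^*$ is the sum displayed in (b).
Inverting the variables gives (a), and Lemma~\ref{modules} gives (b).
\end{pf}

\noindent
{\bf Example.} Let $N=3$ and $D=(\{1,2\},\{1,3\})$. Then $\FF_D$
consists of all pairs of lines in $\PP^2$, and the phantom column
$\{1\}$ adds a point lying on both lines. Theorem~\ref{formula} writes
the character as a sum over twelve tabloids. The tower of
Lemma~\ref{cover} has steps $({\rm T}_2)$, $({\rm P}_2)$, $({\rm T}_2)$,
followed by the P-steps for $w_0$. So Proposition~\ref{tight} evaluates
this sum in terms of Schur polynomials:
$$
\ch M_D=\pi_{w_0}\bigl(x_1x_2\,\pi_2(x_1x_2)\bigr)
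=\pi_{w_0}(x_1^2x_2^2+x_1^2x_2x_3)=s_{(2,2,0)}+s_{(2,1,1)} .
$$
As expected, this is the character of $\bigwedge^2V\otimes\bigwedge^2V$.
$\bullet$

\end{document}
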